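\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the error term in Weyl's law for irrational Heisenberg manifolds and two-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[0]{2020 Mathematics Subject Classification: 11P21, 35P20, 58J50.}
\footnotetext[0]{Key Words: Heisenberg manifold, nilmanifold, Weyl's law, error term, mean square, heat invariants.}

{\bf Abstract.} We determine the mean square exponent of the error term $R(t)$ in Weyl's law for every Heisenberg manifold. In dimension $2l+1\ge5$ we prove that $R(t)$ is asymptotic to a negative multiple of $t^{l-1/2}$, for almost every metric and for every algebraic metric with incommensurable symplectic eigenvalues. For almost every metric the counting function has an expansion with $[l/2]+1$ terms, and this number is best possible. An expansion of the same kind is proved for almost every left-invariant metric on any two-step nilmanifold.

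\section{Introduction}

For a closed Riemannian manifold $(M,g)$ of dimension $n$, write $N(t)$ for the number of Laplace eigenvalues up to $t$, and put
$$R(t)=N(t)-a_0t^{n/2},\qquad a_0=\frac{\vol(M)}{(4\pi)^{n/2}\Gamma(n/2+1)}.$$
By H\"ormander's theorem \cite{Ho}, $R(t)\ll t^{(n-1)/2}$. The heat trace suggests more terms. As $s\to0^+$,
\begin{equation}\label{heat}
\int e^{-st}dN(t)=\sum_{0\le j\le n/4}a_j\Gamma\Big(\frac n2-j+1\Big)s^{j-n/2}+O(s^{-n/4}),
\end{equation}
where the $a_j$ are curvature integrals. For example,
$$a_1=\frac1{6(4\pi)^{n/2}\Gamma(n/2)}\int_M{\rm Scal}.$$
So the natural approximation to $N(t)$ (compare \cite{JPT}) is
\begin{equation}\label{W}
W(t)=\sum_{0\le j\le n/4}a_jt^{n/2-j}.
\end{equation}
Already its second term lies below H\"ormander's bound by a factor $t^{1/2}$. We shall show that on Heisenberg manifolds all its terms can be seen in $N(t)$ itself, with no averaging.

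\subsection{Weyl's law for flat tori}

On a flat torus $R(t)$ is the lattice remainder of an ellipsoid. For the square torus of dimension $2$, Hardy's conjecture is $R(t)\ll t^{1/4+\varepsilon}$. Huxley \cite{Hu} reached the exponent $131/416$, and the preprint \cite{CGZZ} gives $209/670$. In any dimension one has Landau's bound (see \cite{Kr})
\begin{equation}\label{landau}
R(t)\ll t^{n/2-1+1/(n+1)}.
\end{equation}
For $n\ge5$ G\"otze \cite{G} proved $R(t)\ll t^{n/2-1}$, which is the true order for rational tori. For almost every torus Schmidt \cite{S1} proved
\begin{equation}\label{schmidt}
R(t)\ll t^{n/4+\varepsilon}.
\end{equation}

\subsection{Weyl's law for rational Heisenberg manifolds}

The metric of a $(2l+1)$-dimensional Heisenberg manifold can be put in the form
\begin{equation}\label{metric}
g=\begin{pmatrix}h&0\\0&2\pi/\theta\end{pmatrix},
\end{equation}
where $\theta>0$ and $h$ is a positive definite $2l\times2l$ matrix. Let $\pm i\omega_1,\dots,\pm i\omega_l$, with $\omega_j>0$, be the eigenvalues of $h^{-1}J$, where $J$ is the standard symplectic matrix. We call the manifold {\it rational} if all the ratios $\omega_i/\omega_j$ are rational, and {\it irrational} otherwise (compare \cite{KP}).

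Petridis and Toth \cite{PT}, for $l=1$, and Khosravi and Petridis \cite{KP}, for $l>1$, conjectured that rational manifolds satisfy
\begin{equation}\label{conj}
R(t)\ll t^{l-1/4+\varepsilon}.
\end{equation}
The exponent $l-7/41$ was obtained in \cite{CPT,KP}, and Huxley's method lowers it to $l-77/416$ (see \cite{Z1}). For $h=I$ and $\theta=1$, Khosravi and Toth \cite{KT} proved
\begin{equation}\label{cramer}
\int_1^TR^2(t)\,dt\sim CT^{2l+1/2}\qquad(C>0).
\end{equation}
Higher moments for this metric are treated in \cite{K,Z1}, and sign changes in \cite{TZ}. Zhai \cite{Z2} proved \eqref{cramer} for $h=I$ and every irrational $\theta$ of finite approximation type. Those metrics are called irrational in \cite{Z2}. They have $\omega_1=\dots=\omega_l$, so in the present terminology they are rational.

\subsection{Weyl's law for irrational Heisenberg manifolds}

When $l\ge2$, almost all Heisenberg manifolds are irrational. Khosravi and Petridis \cite{KP} proved that for almost all metrics
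\begin{equation}\label{KPgen}
R(t)\ll t^{l-1/4}\log t.
\end{equation}
As far as we know, this has remained the best bound. Its exponent is described as optimal in \cite{KP} and in the introduction of \cite{K}. The moments of $R(t)$ on irrational manifolds are left open in \cite{K}, and their difficulty is pointed out in \cite{Z2}.

We find the true order of $R(t)$ for almost all metrics. It is $t^{l-1/2}$, so the exponent in \eqref{KPgen} is not optimal for generic metrics. We also find the mean square exponent of every Heisenberg manifold, with no hypothesis on $h$ or $\theta$.

The results are stated in Section 2. Section 3 gives the heat trace and expresses the error term by lattice points in simplices. Section 4 contains preliminary lemmas. The three theorems are proved in Sections 5, 6 and 7.

\medskip
{\bf Notations.} We write $[x]$ for the integer part of $x$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $e(x)=e^{2\pi ix}$. The letter $\varepsilon$ denotes a small positive constant, $p$ is a prime, and $\LL=\log Y$. A quantity is {\it negligible} if it is $O_A(Y^{-A})$ for every $A$. Implied constants may depend on the manifold and on $\varepsilon$. ``Almost every'' refers to Lebesgue measure.

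\section{Main results}

A Heisenberg manifold is a circle bundle over a flat $2l$-torus with metric $h$. Let $R_I(t)$ be the error term of this torus, and define
\begin{equation}\label{E}
E(t)=N(t)-W(t)-R_I(t).
\end{equation}
Here $W(t)=\sum_{0\le j\le l/2}a_jt^{l+1/2-j}$. The coefficients are computed in \eqref{Wx}, and they satisfy $(-1)^ja_j>0$.

The size of $E(t)$ is governed by one Diophantine exponent. Put
\begin{equation}\label{eta}
\Phi(Y)=\min_{u\ge1}\ u\prod_{j=1}^l\big(1+Y\|u\omega_j\|\big),\qquad
\eta=\liminf_{Y\to\infty}\frac{\log\Phi(Y)}{\log Y},
\end{equation}
where $u$ is a real variable. Let $d$ be the dimension of the $\mathbb Q$-span of $\omega_1,\dots,\omega_l$. We show in Lemma 4.3 that $0\le\eta\le d-1$, so rational manifolds have $\eta=0$. If $h$ has algebraic entries then $\eta=d-1$, and $\eta=l-1$ for almost every $h$. If one ratio $\omega_i/\omega_j$ has approximation type $\gamma$, then $\eta\ge1/\gamma$, with equality when $l=2$. (The type of $\alpha$ is the infimum of the $r$ for which $\|q\alpha\|\gg q^{-r}$ for all integers $q\ge1$.)

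\medskip
{\bf Theorem 1.} {\it For every Heisenberg manifold of dimension $2l+1$ and every exponent pair $(\kappa,\lambda)$,}
\begin{equation}\label{T1}
E(t)\ll t^{\,l-\frac{1+\eta-\lambda}{2+2\kappa}+\varepsilon}.
\end{equation}

{\bf Theorem 2.} {\it For every Heisenberg manifold of dimension $2l+1$,
\begin{align}
\limsup_{T\to\infty}\frac1{\log T}\log\int_1^TE^2(t)\,dt&=2l+\frac12-\eta,\label{T2E}\\
\limsup_{T\to\infty}\frac1{\log T}\log\int_1^TR^2(t)\,dt&=2l+\frac12-\min\Big(\eta,\frac12\Big).\label{T2R}
\end{align}
If $\eta=d-1$, the upper limit in \eqref{T2E} is a limit.}

\medskip
{\bf Corollary 1.} {\it If $\eta>5/6$, then $R(t)\sim a_1t^{l-1/2}$. If $\eta\ge1$, then
\begin{equation}\label{C1}
R(t)=a_1t^{l-1/2}+O(t^{l-4/7+\varepsilon}),\qquad a_1<0.
\end{equation}
In particular, let $l\ge2$ and let $\theta>0$ be arbitrary. Then \eqref{C1} holds for almost every $h$, and for every irrational manifold whose matrix $h$ has algebraic entries.}

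\medskip
On these manifolds $R(t)$ is negative for all large $t$, and asymptotic formulas for all its moments follow by integration.

\medskip
{\bf Corollary 2.} {\it For almost every $h$ and every $\theta>0$,}
\begin{gather*}
N(t)=\sum_{0\le j\le l/2}a_jt^{l+1/2-j}+O\big(t^{(l+1)/2-\delta_l+\varepsilon}\big),\qquad \delta_l=\frac1{2^{l+2}-2},\\
\int_1^T\big(N(t)-W(t)\big)^2dt=T^{l+3/2+o(1)}.
\end{gather*}

Each of these $[l/2]+1$ terms exceeds the error. No Heisenberg manifold admits one more, since the next term of the heat expansion is $O(t^{l/2})$, while $N(t)$ has jumps $\gg t^{l/2}$ (see Section 3.2).

The appearance of the curvature terms is not special to the Heisenberg group. Let $M=\Gamma\backslash G$ be a compact nilmanifold of dimension $n$ whose Lie algebra $\mathfrak g$ has step two. Put $k=\dim[\mathfrak g,\mathfrak g]$, and let $2l$ be the largest rank of the forms $\mu([\cdot,\cdot])$ with $\mu\in[\mathfrak g,\mathfrak g]^*$.

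\medskip
{\bf Theorem 3.} {\it For almost every left-invariant metric on $G$,
\begin{equation}\label{T3}
N(t)=W(t)+O\big(t^{(n+\min(k,l))/4+\varepsilon}\big).
\end{equation}
In particular the error is $O(t^{n/3+\varepsilon})$, and if $n\ge7$ then $R(t)\sim a_1t^{n/2-1}$ with $a_1<0$.}

\medskip
{\bf Remark 1.} The conjecture \eqref{conj} remains open. For $\eta=0$ the pair $(11/30,16/30)$ in Theorem 1 only recovers the exponent $l-7/41$. Theorem 2 indicates that the right form of \eqref{conj} for all Heisenberg manifolds is $E(t)\ll t^{l-1/4-\eta/2+\varepsilon}$. By Theorem 1, this would follow from the exponent pair conjecture. We do not claim that the exponent in \eqref{T3} is sharp.

\medskip
{\bf Remark 2.} For some explicit metrics even the error after the second term is found exactly. Take $l=3$ and $h={\rm diag}(1,1,1,1,\frac12,\frac13)$. Then $\omega=(1,\sqrt2,\sqrt3)$ and $\eta=2$, and the pair $(1/14,11/14)$ gives $E(t)\ll t^{59/30+\varepsilon}$. The base is a rational $6$-torus. Hence $N(t)=a_0t^{7/2}+a_1t^{5/2}+O(t^2)$, and the error is not $o(t^2)$.

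\section{Background of nilmanifolds and an expression of $E(t)$}

We use the transforms
$$Z(s)=\int e^{-sx}dN(2\pi x),\qquad Z_0(s)=\int_0^\infty e^{-sx}dW(2\pi x)$$
on the line
\begin{equation}\label{s}
s=Y^{-2}+\pi i\tau\qquad(\tau\in\mathbb R),
\end{equation}
where $Y$ is large.

\subsection{The heat trace of a two-step nilmanifold}

Let $\mathfrak z=[\mathfrak g,\mathfrak g]$, $V=\mathfrak g/\mathfrak z$ and $v=\dim V=n-k$. The image $\Lambda$ of $\Gamma$ in $V$ is a lattice, and $\Lambda_0=\mathfrak z\cap\log\Gamma$ is a lattice in $\mathfrak z$ which contains $[\Lambda,\Lambda]$.

A left-invariant metric is given by three data. These are the orthogonal complement of $\mathfrak z$, which we identify with $V$, a positive definite form $h$ on $V$, and a positive definite form $Q$ on $\mathfrak z^*$. The scalar curvature is $-\frac14\sum_{a,b}|[e_a,e_b]|^2<0$, where $(e_a)$ is an orthonormal basis of $V$.

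For $\mu\in\mathfrak z^*$ let $B_\mu=\mu([\cdot,\cdot])$, an alternating form on $V$. Denote its rank by $2l_\mu$, its radical by $V_\mu$, and the nonzero eigenvalues of $h^{-1}B_\mu$ by $\pm i\omega_j(\mu)$. Put
$$v_\mu=\dim V_\mu=v-2l_\mu,\qquad F_\mu(s)=\prod_{j=1}^{l_\mu}\frac{\omega_j(\mu)}{2\sinh s\omega_j(\mu)}.$$
Let $\mathcal K(w,\zeta)$, with $w\in V$ and $\zeta\in\mathfrak z$, be the heat kernel of $G$ at time $s/2\pi$ in exponential coordinates. The formula of Gaveau and Cygan \cite{Ga,Cy}, multiplied by the Gaussian coming from the central directions, gives
$$\int_{\mathfrak z}\mathcal K(w,\zeta)e(-\mu(\zeta))\,d\zeta
=e^{-2\pi sQ(\mu)}F_\mu(s)(2s)^{-v_\mu/2}e^{-\pi h(w)/2s}\qquad(w\in V_\mu).$$

We have $Z(s)=\int_M\sum_{\gamma\in\Gamma}\mathcal K(x^{-1}\gamma x)\,dx$, and conjugation by $x$ sends $(w,\zeta)$ to $(w,\zeta+[w,x])$. Apply Poisson summation over $\Lambda_0$. For $\mu$ in the dual lattice $\Lambda_0^*$ and $w\in\Lambda$, the function $x\mapsto e(B_\mu(w,x))$ is a character of $V/\Lambda$. Its integral vanishes unless $w\in V_\mu$. Therefore
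\begin{equation}\label{trace}
Z(s)=\vol_h(V/\Lambda)\sum_{\mu\in\Lambda_0^*}e^{-2\pi sQ(\mu)}F_\mu(s)\Theta_\mu(s),
\end{equation}
where
$$\Theta_\mu(s)=(2s)^{-v_\mu/2}\sum_{w\in\Lambda\cap V_\mu}\chi_\mu(w)e^{-\pi h(w)/2s}.$$
Here $|\chi_\mu(w)|=1$, $\chi_\mu(0)=1$, and $\chi_\mu$ does not depend on $h$ or $Q$. By analytic continuation \eqref{trace} holds for $\re s>0$. On the line \eqref{s} we have $|F_\mu(s)|\le Y^{2l_\mu}$.

\medskip
{\bf Lemma 3.1.} {\it If $|\tau|\le Y^{-1-\varepsilon}$, then the terms with $w\ne0$ in \eqref{trace} are negligible, and
$$Z(s)-Z_0(s)\ll|s|^{-n/4}.$$
This is uniform for $(h,Q)$ in compact sets.}

\begin{proof}
In this range $\re(1/s)\gg Y^{2\varepsilon}$, which gives the first assertion. The terms with $|\mu|>Y\LL$ are also negligible. For the other terms $|s||\mu|\ll Y^{-\varepsilon}\LL$. Thus
$$(2s)^{l_\mu}F_\mu(s)=\sum_{j<j_0}P_j(\mu)s^{2j}+O\big((Y^{-\varepsilon}\LL)^{2j_0}\big),$$
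where $P_j$ is a homogeneous polynomial of degree $2j$. Take $j_0$ so large that the total error is $O(1)$, and restore the terms with $|\mu|>Y\LL$.

By Poisson summation, $\sum_\mu P_j(\mu)e^{-2\pi sQ(\mu)}$ is a constant multiple of $s^{-j-k/2}$, apart from dual terms. These are negligible because $\re(1/s)\gg Y^{2\varepsilon}$. So $Z(s)=\sum_{j<j_0}c_js^{j-n/2}+O(1)$ with constants $c_j$. The case $\tau=0$ and \eqref{heat} show that the terms with $j\le n/4$ add up to $Z_0(s)$.
\end{proof}

\subsection{The spectrum of Heisenberg manifolds and an expression of $E(t)$}

By Gordon and Wilson \cite{GW}, every Heisenberg manifold is isometric to some $(\Gamma_r\backslash H_l,g)$ with $g$ as in \eqref{metric}. Here $r=(r_1,\dots,r_l)\in\mathbb N^l$, and $\Gamma_r$ is the standard lattice lying over $r_1\mathbb Z\times\dots\times r_l\mathbb Z\times\mathbb Z^l$. Put $|r|=r_1\cdots r_l$.

They also show that the spectrum has two parts. The first is the spectrum of the base torus, whose volume is $|r|/(\omega_1\cdots\omega_l)$. The second consists of the numbers
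$$2\pi\Big(\theta m^2+m\sum_{j=1}^l\omega_j(2n_j+1)\Big)\qquad(m\ge1,\ n_j\ge0),$$
each counted $2|r|m^l$ times.

Let $A(y)$ be the number of integer vectors with $n_j\ge0$ and $\sum\omega_j(2n_j+1)\le y$. Put
$$F(z)=\int e^{-zy}dA(y)=\prod_{j=1}^l\frac1{2\sinh\omega_jz},$$
and let $\sum_{j\ge0}b_jz^{2j-l}$ be its Laurent series at $0$. The even Taylor coefficients of $z/\sin z$ are positive, so $(-1)^jb_j>0$. Define
$$F_0(z)=\sum_{0\le j\le l/2}b_jz^{2j-l},\qquad A_0(y)=\sum_{0\le j\le l/2}\frac{b_jy^{l-2j}}{(l-2j)!}\quad(y\ge0),$$
with $A_0(y)=0$ for $y<0$, and let $D(y)=A(y)-A_0(y)$.

Writing $y_m=x/m-\theta m$, we have
\begin{equation}\label{Nx}
N(2\pi x)-R_I(2\pi x)=|r|\Big(\frac{b_0x^l}{l!}+2\sum_{m\ge1}m^lA(y_m)\Big).
\end{equation}
The Laplace--Stieltjes transform of \eqref{Nx} is
\begin{equation}\label{Zstar}
Z^*(s)=|r|\Big(b_0s^{-l}+2\sum_{m\ge1}f(m)\Big),\qquad f(m)=m^le^{-s\theta m^2}F(sm).
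\end{equation}
This is the part of \eqref{trace} with $w=0$. The proof of Lemma 3.1 now gives
$$Z_0(s)=|r|\sum_{0\le j\le l/2}b_j\Gamma(j+\tfrac12)\theta^{-j-1/2}s^{j-l-1/2},$$
that is,
\begin{equation}\label{Wx}
W(2\pi x)=|r|\sum_{0\le j\le l/2}\frac{b_j\,\Gamma(j+\frac12)}{\theta^{j+1/2}\,\Gamma(l+\frac32-j)}\,x^{l+1/2-j}.
\end{equation}

{\bf Lemma 3.2.} {\it We have}
$$E(2\pi x)=2|r|\sum_{1\le m\le\sqrt{x/\theta}}m^lD\Big(\frac xm-\theta m\Big)+O(x^{l/2}).$$

\begin{proof}
Let $L=\sqrt{x/\theta}$ and $\phi_j(u)=u^{2j}(x-\theta u^2)^{l-2j}$. If $A$ is replaced by $A_0$, the right side of \eqref{Nx} becomes
$$|r|\sum_{0\le j\le l/2}\frac{b_j}{(l-2j)!}\sum_{|m|\le L}\phi_j(m),$$
the main term of the torus supplying $m=0$. The derivative $\phi_j^{(i)}(\pm L)$ vanishes for $i<l-2j$, and is $O(L^{2l-2j-i})=O(L^l)$ for $i\ge l-2j$. By the Euler--Maclaurin formula, the inner sum is $\int_{-L}^L\phi_j(u)du+O(L^l)$. Evaluating these beta integrals gives \eqref{Wx}.
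\end{proof}

Lemma 3.2 replaces the $\psi$-expressions of \cite{CPT,KP,Z1}. The function $D$ is the lattice remainder of a right-angled simplex. It was studied by Hardy and Littlewood \cite{HL} for $l=2$, by Spencer \cite{Sp} for almost all $\omega$, and by Borda \cite{Bo} and Skriganov \cite{Sk} for algebraic and Diophantine $\omega$. The polynomial $A_0$ and the use of the generating function $F$ come from this theory.

The lemma also gives a quick check that $l-1/4$ cannot be the exponent for all metrics. If $l=2$ and $\omega_1/\omega_2=\sqrt2$, then $D(y)\ll\log(2+y)$ by \cite{HL}. Hence $R(t)\ll t^{3/2}\log t$.

\section{Some preliminary Lemmas}

Lemma 4.1 is standard. Lemmas 4.2--4.4 concern the function
$$\Psi(u,Y)=\prod_{j=1}^l\big(1+Y\|u\omega_j\|\big)^{-1},$$
and Lemmas 4.5 and 4.6 are needed only for Theorem 3. Since $|\sinh(a+\pi ib)|^2=\sinh^2a+\sin^2\pi b$, we have
\begin{equation}\label{FPsi}
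|F(Y^{-1}+\pi iu)|\asymp Y^l\Psi(u,Y)\qquad(Y\ge1).
\end{equation}
We call the numbers $q/\omega_j$, with $q\in\mathbb N$ and $1\le j\le l$, the {\it poles}, and denote them by $\rho$. The least pole is $2u_0$, where $u_0=1/(2\max\omega_j)$.

\medskip
{\bf Lemma 4.1.} {\it Let $(\kappa,\lambda)$ be an exponent pair, $H\ge1$, and $\mathcal I\subset[H,2H]$ an interval. For real $\xi\ne0$ and real $\beta$,}
$$\sum_{m\in\mathcal I}e\Big(\frac\xi m+\beta m\Big)\ll\Big(\frac{|\xi|}{H^2}\Big)^\kappa H^\lambda+\Big(\frac{H^3}{|\xi|}\Big)^{1/2}.$$

\begin{proof}
We may suppose that $|\beta|\le1/2$. If $|\xi|/H^2$ exceeds a large constant, then the phase or its negative satisfies the conditions in the definition of an exponent pair \cite[Chapter 3]{GK}. Otherwise use the second derivative test \cite[Theorem 2.2]{GK}.
\end{proof}

{\bf Lemma 4.2.} {\it Let $Y\ge2$ and $u\ge u_0$, and let $\rho$ be a pole nearest to $u$. Then $|u-\rho|\le u_0\le\rho/2$, and
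\begin{equation}\label{near}
\Psi(u,Y)\ll\frac u{\Phi(Y)},\qquad \Psi(u,Y)\ll\frac{\Psi(\rho,Y)}{1+Y|u-\rho|}.
\end{equation}
Moreover, for $U\ge u_0$,}
\begin{equation}\label{sum}
\sum_{\rho\le U}\Psi(\rho,Y)\ll\frac{U\LL^l}{\Phi(Y)},\qquad
\int_{u_0}^U\Psi(u,Y)\,du\ll\frac{U\LL^{l+1}}{Y\Phi(Y)}.
\end{equation}

\begin{proof}
For $u\ge1$ the first bound in \eqref{near} is the definition of $\Phi$. For smaller $u$, use $\Psi(qu,Y)\ge q^{-l}\Psi(u,Y)$ with a fixed integer $q\ge1/u_0$.

All positive multiples of $2u_0$ are poles, so $|u-\rho|\le u_0\le u$. It follows that $\|u\omega_j\|\ge\omega_j|u-\rho|$ for every $j$, and hence $\|\rho\omega_j\|\le2\|u\omega_j\|$. One of the numbers $\|\rho\omega_j\|$ is zero. This proves the second bound.

For \eqref{sum} we use the familiar gap argument. Fix $i$. Divide the poles $q/\omega_i\le U$ into $O(\LL^l)$ classes by the conditions $D_j\le1+Y\|\rho\omega_j\|<2D_j$, where the $D_j$ are powers of $2$. Let $u$ be a member of a class, or a positive difference of two members. Then $u\ge u_0$ and $\Psi(u,Y)\gg(D_1\cdots D_l)^{-1}$. By \eqref{near}, $u\gg\Phi(Y)/(D_1\cdots D_l)$. So the class has $O(UD_1\cdots D_l/\Phi(Y))$ members, and it contributes $O(U/\Phi(Y))$ to the sum. The bound for the integral follows from this and \eqref{near}.
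\end{proof}

{\bf Lemma 4.3.} {\it {\rm(a)} For each $Y\ge2$ there is $u$ with $1\le u\ll Y^{d-1}$ and $\Psi(u,Y)\gg1$. Hence $\Phi(Y)\ll Y^{d-1}$ and $0\le\eta\le d-1$.

{\rm(b)} If a ratio $\omega_i/\omega_j$ has type $\gamma$, then $\eta\ge1/\gamma$, with equality if $l=2$.

{\rm(c)} If $h$ has algebraic entries, then $\eta=d-1$. For almost every $h$ we have $\eta=l-1$.}

\begin{proof}
(a) Let $\beta_1,\dots,\beta_d>0$ be a basis of the group generated by the $\omega_j$. By Dirichlet's theorem there is a positive integer $q\ll Y^{d-1}$ with $\|q\beta_i/\beta_1\|\le1/Y$ for all $i$. Take for $u$ a fixed integer multiple of $q/\beta_1$.

(b) Deleting some of the $\omega_j$ does not increase $\eta$, so let $l=2$. By \eqref{near}, $\Phi(Y)\asymp\min_\rho\rho/\Psi(\rho,Y)$. Thus $\Phi(Y)$ has the order of the minimum of $q(1+Y\|q\alpha\|)$ over $q\in\mathbb N$ and $\alpha=(\omega_1/\omega_2)^{\pm1}$. Both values of $\alpha$ have type $\gamma$. The inequality $q+Yq^{1-\gamma-\varepsilon}\ge Y^{1/(\gamma+\varepsilon)}$ gives $\eta\ge1/\gamma$. For the converse, take $Y=1/\|q\alpha\|$ along a sequence of $q$ which realizes the type.

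(c) Suppose that $l\ge2$ and that for every $j$ and every $\varepsilon>0$
\begin{equation}\label{mult}
\prod_{i\ne j}\|q\omega_i/\omega_j\|\gg q^{-1-\varepsilon}\qquad(q\in\mathbb N).
\end{equation}
Then each pole $\rho=q/\omega_j$ satisfies
$$\rho/\Psi(\rho,Y)\gg\max(q,Y^{l-1}q^{-\varepsilon})\ge Y^{(l-1)/(1+\varepsilon)},$$
so $\eta=l-1$. By Schmidt's theorem \cite{S2}, \eqref{mult} holds for algebraic numbers $\omega_j$ which are linearly independent over $\mathbb Q$. Applying this to $d$ independent members of the family, and using (a), we get the first claim.

By the Borel--Cantelli lemma, \eqref{mult} also holds for almost all $\omega$. The map from $h$ to the elementary symmetric functions of the $\omega_j^2$ is real analytic, and it has rank $l$ at a generic diagonal matrix. So it is a submersion almost everywhere, and the preimage of a null set is null.
\end{proof}

{\bf Lemma 4.4.} {\it There are a sequence $Y\to\infty$ and numbers $u=u(Y)\ge1$ for which one of the following holds.

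{\rm(A)} $u/\Psi(u,Y)=Y^{\eta+o(1)}$, and $u\ge Y^\delta$ for a fixed $\delta\in(0,1]$.

{\rm(B)} $u=Y^{o(1)}$, and $\|u\omega_j\|\le Y^{-3}$ for all $j$.

\noindent If $\eta=d-1$, then $Y$ may tend to infinity through all real values.}

\begin{proof}
Choose a sequence with $\Phi(Y)=u/\Psi(u,Y)=Y^{\eta+o(1)}$. After passing to a subsequence we have
$$u=Y^{c+o(1)},\qquad 1+Y\|u\omega_j\|=Y^{1-c_j+o(1)},\qquad \eta=c+\sum_j(1-c_j),$$
with $c\ge0$ and $0\le c_j\le1$. If $c>0$, then (A) holds.

Let $c=0$. Since $\eta\le l-1$, some $c_j$ is positive. Let $c_*$ be the least positive $c_j$, and let $\nu$ be the number of $j$ with $c_j=0$. Note that $\nu\le\eta$. If $\nu=0$, then (B) holds with $Y^{c_*/4}$ in place of $Y$.

If $\nu\ge1$, say $c_1=0$, put $Y_1=Y^{c_*/2}$. Choose a positive integer $q\le Y_1$ with $\|qu\omega_1\|\le1/Y_1$. Whenever $c_j>0$ we have $\|qu\omega_j\|\le Y_1^{-1+o(1)}$. Therefore
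$$Y_1^{\eta-o(1)}\le\Phi(Y_1)\le\frac{qu}{\Psi(qu,Y_1)}\le qY_1^{\nu-1+o(1)}\le qY_1^{\eta-1+o(1)}.$$
So $q=Y_1^{1-o(1)}$, and (A) holds for $Y_1$ and $qu$.

Finally let $\eta=d-1$. If $d=1$, a fixed $u$ satisfies (B). If $d\ge2$, the number $u$ of Lemma 4.3(a) has $\Phi(Y)\ll u\ll Y^{d-1}$, so it satisfies (A).
\end{proof}

{\bf Lemma 4.5.} {\it Let $B$ be an invertible skew-symmetric $2q\times2q$ matrix with eigenvalues $\pm i\Omega_j$, where $\Omega_1\ge\dots\ge\Omega_q>0$. Let $h$ run over a fixed compact set of positive definite matrices, and let $\pm i\omega_j$, with $\omega_1\ge\dots\ge\omega_q>0$, be the eigenvalues of $h^{-1}B$. Then $\omega_j\asymp\Omega_j$, and the image of Lebesgue measure under $h\mapsto(\log\omega_j)_j$ has bounded density. The constants do not depend on $B$.}

\begin{proof}
Write $h^{-1}=aa^T$. It is enough to let $a$ run over a compact set $\mathcal C\subset GL_{2q}(\mathbb R)$ with Haar measure. The $\omega_j$ are the singular values of $a^TBa$, so $\omega_j\asymp\Omega_j$.

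The measure $d\nu=|\det X|^{1/2-q}dX$ on skew-symmetric matrices is invariant under $X\mapsto a^TXa$. By Weyl's integration formula, its image in the logarithms of the singular values $x_1>\dots>x_q$ has density proportional to
$$\prod_{i<j}(x_i/x_j-x_j/x_i)^2.$$
Put $\Pi=\prod_{i<j}(\Omega_i/\Omega_j)^2$. The set $S_0$ of matrices with $\Omega_j\le x_j\le2\Omega_j$ has $\nu(S_0)\gg\Pi$. To see this, restrict the ratios $x_j/\Omega_j$ to fixed separated intervals in decreasing order. Given a measurable $\mathcal S\subset\mathbb R^q$, let $S$ be the set of matrices with $x_j\asymp\Omega_j$ and $(\log x_j)\in\mathcal S$. Then $\nu(S)\ll\Pi|\mathcal S|$.

If $X\in S_0$, then $B=b^TXb$ with $\|b\|,\|b^{-1}\|\le2$. Let $\mathcal C'$ be the compact set of all products $ba$ with such $b$ and with $a\in\mathcal C$. By the invariance of both measures,
\begin{align*}
\nu(S_0)\,\big|\{a\in\mathcal C:a^TBa\in S\}\big|
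&\le\int\big|\{a\in\mathcal C':a^TXa\in S\}\big|\,d\nu(X)\\
&=|\mathcal C'|\,\nu(S).
\end{align*}
So the set of $a\in\mathcal C$ with $(\log\omega_j)\in\mathcal S$ has measure $O(|\mathcal S|)$.
\end{proof}

{\bf Lemma 4.6.} {\it Let $\varphi$ be a smooth function of compact support on the positive definite forms on $\mathbb R^q$, and let $\re c>0$. For $w,w'\in\mathbb R^q$ and every $A>0$,
$$\int\varphi(Q)e^{-cQ(w)-\bar cQ(w')}dQ\ll_A\big(1+|\im c|\,|w-w'|\,|w+w'|\big)^{-A}.$$
If $H\ge2$, a lattice in $\mathbb R^q$ whose nonzero vectors have length $\gg1$ contains $O(H^q\log H)$ pairs with $|w|,|w'|\le H$ and $|w-w'|\,|w+w'|\le H$.}

\begin{proof}
The linear functional $Q\mapsto Q(w)-Q(w')$ has norm $\asymp|w-w'||w+w'|$. On the support of $\varphi$ we have $Q(w)\asymp|w|^2$, so every derivative in $Q$ of $e^{-\re c\,(Q(w)+Q(w'))}$ is bounded. Integration by parts gives the first claim.

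There are $O(H^q)$ pairs with $w'=\pm w$. For the others, split $|w-w'|$ into dyadic ranges $[U,2U)$ with $1\ll U\ll H$. Each range contains $O(U^q(H/U)^q)$ pairs.
\end{proof}

\section{Proof of Theorem 1}

Let $x$ be large and $1\le K\le x^l$. We split the sum in Lemma 3.2 into dyadic blocks. Let $\mathcal I$ be the set of integers $m$ with $H\le m<2H$ and $m\le\sqrt{x/\theta}$, and put $Y=x/H$. Then $0\le y_m\le Y$ for $m\in\mathcal I$.

\subsection{Smoothing}

For any function $G$ write $G^\pm(y)=K\int_0^{1/K}G(y\pm\xi)\,d\xi$. Since $A$ is nondecreasing,
$$D^-+(A_0^--A_0)\le D\le D^++(A_0^+-A_0).$$
For $1\le y\le Y$ we have $A_0^\pm(y)-A_0(y)\ll Y^{l-1}/K$. For $0\le y<1$ this difference is $O(1)$. Only $O(1)$ of the $y_m$ lie in the latter range, because $y_m-y_{m+1}>\theta$. Thus
\begin{equation}\label{smooth}
\sum_{m\in\mathcal I}m^lD(y_m)\ll|\Sigma^+|+|\Sigma^-|+\frac{H^2x^{l-1}}K+H^l,\qquad
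\Sigma^\pm=\sum_{m\in\mathcal I}m^lD^\pm(y_m).
\end{equation}

\subsection{Estimate of $\Sigma^\pm$}

The Laplace transform of $D$ is $(F(z)-F_0(z))/z$. On the line $z=Y^{-1}+\pi iu$ the smoothing multiplies it by a factor which is $O(\min(1,K/|z|))$. The functions $D^\pm$ are continuous, so Laplace inversion gives
$$\Sigma^\pm\ll\int_{-\infty}^\infty\frac{|F(z)-F_0(z)|}{|z|}\min\Big(1,\frac K{|z|}\Big)|S(u)|\,du,$$
where
$$S(u)=\sum_{m\in\mathcal I}m^le^{y_m/Y}e\Big(\frac{ux}{2m}-\frac{u\theta m}2\Big).$$
Recall that $0\le\kappa\le1/2\le\lambda\le1$ and $x/H^2\gg1$. By partial summation and Lemma 4.1,
$$S(u)\ll H^{l+\lambda}(x/H^2)^\kappa\big(|u|^\kappa+|u|^{-1/2}\big).$$

The function $(F(z)-F_0(z))/z$ is holomorphic for $|z|<2\pi u_0$, so it is $O(1)$ for $|u|\le u_0$. For $|u|\ge u_0$ we have $F_0(z)\ll1\ll Y^l\Psi(u,Y)$. By \eqref{FPsi} and \eqref{sum},
$$\int_{U\le|u|\le2U}\frac{|F(z)-F_0(z)|}{|z|}\,du\ll\frac{Y^{l-1}\LL^{l+1}}{\Phi(Y)}\ll Y^{l-1-\eta+\varepsilon}\qquad(U\ge u_0).$$
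Summing over $U=2^ju_0$, we obtain
$$\Sigma^\pm\ll H^{l+\lambda}\Big(\frac{Kx}{H^2}\Big)^\kappa\Big(\frac xH\Big)^{l-1-\eta}x^{2\varepsilon}.$$

\subsection{Proof of Theorem 1 and Corollary 1}

The exponent of $H$ in the last bound is $1+\eta+\lambda-2\kappa>0$. Summing \eqref{smooth} over the blocks, we get
$$E(2\pi x)\ll K^\kappa x^{l-(1+\eta-\lambda)/2+2\varepsilon}+x^l/K+x^{l/2}.$$
Choose $K=x^{(1+\eta-\lambda)/(2+2\kappa)}$. Since $0\le\eta\le l-1$, we have $1\le K\le x^{l/2}$, and Theorem 1 follows.

Under the hypotheses of Corollary 1 we have $l\ge2$. By \eqref{landau},
\begin{equation}\label{RE}
R(t)=a_1t^{l-1/2}+E(t)+O(t^{l-4/5}).
\end{equation}
The pair $(1/6,2/3)$ gives $E(t)\ll t^{l-(1+3\eta)/7+\varepsilon}$. Together with Lemma 4.3, this proves Corollary 1.

\section{Proof of Theorem 2}

Let $s$ be as in \eqref{s}. By Plancherel's theorem,
\begin{equation}\label{I}
I(Y):=\int_0^\infty E^2(2\pi x)e^{-2x/Y^2}dx=\int_0^\infty\frac{|Z^*(s)-Z_0(s)|^2}{|s|^2}\,d\tau.
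\end{equation}
In this section we write $\Psi(u)=\Psi(u,Y)$ and $\Phi=\Phi(Y)$.

The terms with $m>Y\LL$ in \eqref{Zstar} are negligible. For the others, \eqref{FPsi} gives
$$|f(m)|\asymp Y^{2l}e^{-\theta m^2/Y^2}\Psi(\tau m,Y^2/m).$$
Consequently
\begin{align}
|f(m)|&\ll Y^{2l}\LL^le^{-\theta m^2/Y^2}\Psi(\tau m)&&(m\le Y\LL),\label{fup}\\
|f(m)|&\gg Y^{2l}e^{-\theta m^2/Y^2}\Psi(\tau m)&&(Y\le m\le Y\LL).\label{flow}
\end{align}
For $\tau>0$ we also have
\begin{equation}\label{ZZ}
Z^*(s)-Z_0(s)=2|r|\sum_{m\le Y\LL}f(m)+O(1+\tau^{-l-1}).
\end{equation}
If $\tau m\le u_0$, then $f(m)\ll\tau^{-l}$. There are at most $u_0/\tau$ such terms, so they may be omitted from \eqref{ZZ}.

\subsection{The upper bound}

We prove that
\begin{equation}\label{upper}
I(Y)\ll Y^{4l+1+O(\varepsilon)}\Phi^{-2}.
\end{equation}
By Lemma 4.3(a), $Y^{4l+1}\Phi^{-2}\gg Y^{2l+3}$.

By Lemma 3.1, the range $\tau\le Y^{-1-\varepsilon}$ contributes $\ll\int|s|^{-l-5/2}d\tau\ll Y^{2l+3}$ to \eqref{I}. For $\tau\ge Y^{2l+1}$ the trivial bound $Z^*-Z_0\ll Y^{2l+1}$ gives a contribution $O(Y^{2l+1})$. In the remaining range, the error term of \eqref{ZZ} contributes $O(Y^{(2l+3)(1+\varepsilon)})$.

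In that range, \eqref{fup} and \eqref{near} give
\begin{equation}\label{Vrho}
\sum_{u_0/\tau<m\le Y\LL}|f(m)|\ll Y^{2l}\LL^l\sum_{\rho\le Y^{2l+3}}\Psi(\rho)S_\rho(\tau),
\end{equation}
where
$$S_\rho(\tau)=\sum_{\substack{m\le Y\LL\\|\tau m-\rho|\le u_0}}\frac1{1+Y|\tau m-\rho|}.$$
Each term of $S_\rho$ has $\tau m\ge\rho/2$, so $\tau\gg1/(Y\LL)$ unless the sum is empty. The numbers $\tau m$ are spaced by $\tau$. Hence $S_\rho(\tau)\ll1+\LL/(Y\tau)\ll\LL^2$, and
$$\int_0^\infty S_\rho^2(\tau)\frac{d\tau}{\tau^2}\ll\LL^2\sum_{m\le Y\LL}\frac{m^2}{\rho^2}\cdot\frac{\LL}{Ym}\ll\frac{Y\LL^5}{\rho^2}.$$
By Minkowski's inequality and \eqref{sum}, the norm of the right side of \eqref{Vrho} in $L^2(\tau^{-2}d\tau)$ is
$$\ll Y^{2l+1/2}\LL^{l+3}\sum_{\rho\le Y^{2l+3}}\frac{\Psi(\rho)}\rho\ll\frac{Y^{2l+1/2}\LL^{2l+4}}\Phi.$$
This proves \eqref{upper}.

\subsection{The lower bound in case (A)}

We shall show that along the sequence of Lemma 4.4
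\begin{equation}\label{lower}
I(Y)\ge Y^{4l+1-2\eta-8\varepsilon+o(1)}
\end{equation}
for every small $\varepsilon>0$. In case (A) we find many intervals of $\tau$ on which a single term $f(p)$ dominates \eqref{ZZ}. No information on $\theta$ is then needed.

Assume (A) and let $\varepsilon<\delta/5$. We have $\Phi=Y^{\eta+o(1)}$. Put $G=uY^{2l-\eta}$, so that
$$Y^{2l}\Psi(u)=GY^{o(1)},\qquad G\ge Y^{l+1+\delta}.$$
Define $P$ by $e^{\theta P^2/Y^2}=Y^\varepsilon$. Then $Y\le P\le Y\LL/2$ for large $Y$. For each prime $p\in(P,2P]$ let
$$J_p=\{\tau:|\tau p-u|\le1/Y\}.$$
These intervals are disjoint, because their centres are at least $u/4P^2$ apart and $u\ge Y^\delta$. Let $\tau\in J_p$.

\smallskip
{\it The term $m=p$.} We have $\Psi(\tau p)\asymp\Psi(u)$. By \eqref{flow},
\begin{equation}\label{signal}
|f(p)|\ge e^{-\theta p^2/Y^2}GY^{o(1)}\ge GY^{-4\varepsilon+o(1)}.
\end{equation}
Since $\tau\ge1/Y$, the error term of \eqref{ZZ} is $O(Y^{l+1})=o(|f(p)|)$.

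\smallskip
{\it The other multiples of $p$.} There are at most $\LL$ of them, and each has $\Psi(\tau m)\ll u\LL/\Phi$ by \eqref{near}. By \eqref{fup}, they contribute at most
$$e^{-4\theta p^2/Y^2}GY^{o(1)}\le|f(p)|\,Y^{-3\varepsilon+o(1)}.$$

{\it The terms with $p\nmid m$ and $\tau m>u_0$.} We have $|\tau m-um/p|\le\LL/Y$. By \eqref{fup} and \eqref{near}, these terms contribute $O(Y^{2l}\LL^{l+1}\Sigma_p)$ uniformly on $J_p$, where
$$\Sigma_p=\sum_{\rho\le3u\LL}\Psi(\rho)\sum_{\substack{m\le Y\LL\\p\nmid m}}\frac1{1+Y|um/p-\rho|}.$$
Now sum over $p$. The fractions $m/p$ are reduced, so they are distinct and at least $1/4P^2$ apart. For each fixed $\rho$, the double sum over $p$ and $m$ is therefore
$$\ll1+\frac{P^2\LL}{Yu}\le Y^{1-\delta+o(1)}.$$
By \eqref{sum}, $\sum_p\Sigma_p\le uY^{1-\delta-\eta+o(1)}$. There are $Y^{1+o(1)}$ primes in $(P,2P]$. So for at least half of them,
$$Y^{2l}\LL^{l+1}\Sigma_p\le GY^{-\delta+o(1)}=o(|f(p)|).$$

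For these primes, \eqref{signal} gives $|Z^*-Z_0|\ge GY^{-4\varepsilon+o(1)}$ throughout $J_p$. The length of $J_p$ is $Y^{-2+o(1)}$, and $|s|\ll u/Y$ on it. Hence
$$I(Y)\ge Y\cdot Y^{-2}\cdot(Y/u)^2\,G^2\,Y^{-8\varepsilon+o(1)},$$
which is \eqref{lower}.

\subsection{The lower bound in case (B)}

Here we take $p$ somewhat smaller than $Y$, and make the terms with $p\mid m$ point in one direction.

Let $n_j$ be the integer nearest to $u\omega_j$. Then $1\le n_j\le Y^{o(1)}$ for large $Y$. Put $P=Y^{1-\varepsilon}$. For each prime $p\in(P,2P]$, Dirichlet's theorem gives a positive integer $q=q(p)\le Y^{3\varepsilon}$ with $\|qu\theta p\|\le Y^{-3\varepsilon}$. Let $J_p$ consist of the numbers
$$\tau=\frac{2qu}p+\xi,\qquad|\xi|\le Y^{-2-\varepsilon}.$$
The fractions $q/p$ are distinct, so these intervals are disjoint. Let $\tau\in J_p$.

Suppose that $m=ap\le Y\LL$, so that $a\le Y^\varepsilon\LL$. Then
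$$\tfrac12\tau\theta m^2=a^2qu\theta p+\tfrac12\xi\theta m^2$$
is within $O(Y^{-\varepsilon}\LL^2)$ of an integer. Moreover,
$$sm\omega_j=2\pi iaqn_j+(1+o(1))\,m\omega_jY^{-2}.$$
Thus $f(m)=(1+o(1))\,b_0Y^{2l}e^{-\theta m^2/Y^2}$, uniformly in $a$. It follows that
$$\re\sum_{\substack{m\le Y\LL\\p\mid m}}f(m)\gg Y^{2l}\cdot\frac YP=Y^{2l+\varepsilon}.$$

If $p\nmid m$, then $p\nmid2qn_1m$, and $\tau m\omega_1=2qn_1m/p+o(1/Y)$. By \eqref{fup},
$$\sum_{\substack{m\le Y\LL\\p\nmid m}}|f(m)|\ll Y^{2l}\LL^l\sum_{\substack{m\le Y\LL\\p\nmid m}}\frac1{Y\|2qn_1m/p\|}\ll Y^{2l}\LL^{l+2}.$$
The error term of \eqref{ZZ} is $O(P^{l+1})=O(Y^{2l})$. So $|Z^*-Z_0|\gg Y^{2l+\varepsilon}$ on $J_p$, where $|s|\le Y^{-1+4\varepsilon+o(1)}$. Hence
$$I(Y)\ge Y^{1-\varepsilon}\cdot Y^{-2-\varepsilon}\cdot Y^{2-8\varepsilon}\cdot Y^{4l+2\varepsilon+o(1)}=Y^{4l+1-8\varepsilon+o(1)}.$$
Since $\eta\ge0$, this proves \eqref{lower}.

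\subsection{Proof of Theorem 2 and Corollary 2}

Since $E$ has polynomial growth,
$$\int_0^{Y^2}E^2(2\pi x)\,dx\ll I(Y)\ll1+\int_0^{Y^{2+\varepsilon}}E^2(2\pi x)\,dx.$$
So \eqref{upper} and \eqref{lower} give \eqref{T2E}. If $\eta=d-1$, then \eqref{lower} holds for all large $Y$ by Lemma 4.4, and the limit exists.

We turn to \eqref{T2R}. If $l=1$, then $\eta=0$ and $R=E+O(t^{1/3})$, so the claim follows. If $l\ge2$, then \eqref{RE} and \eqref{T2E} give \eqref{T2R} for $\eta<1/2$. They also show that the upper limit is at most $2l$ for $\eta\ge1/2$. On the other hand, \eqref{heat} gives
$$\int_0^\infty R(t)e^{-t/T}dt\sim a_1\Gamma(l+\tfrac12)T^{l+1/2},$$
with $a_1\ne0$. By Cauchy's inequality, $\int_0^\infty R^2(t)e^{-t/T}dt\gg T^{2l}$. So the upper limit is at least $2l$. This proves Theorem 2.

For almost every $h$ we have $\eta=d-1=l-1$ by Lemma 4.3, and $R_I(t)\ll t^{l/2+\varepsilon}$ by \eqref{schmidt}. Applying the $A$-process $l-1$ times to $(1/2,1/2)$ gives the exponent pair
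$$\kappa=\frac1{2^{l+1}-2},\qquad\lambda=1-l\kappa.$$
It satisfies $(l-\lambda)/(2+2\kappa)=(l-1)/2+\delta_l$. Corollary 2 now follows from Theorems 1 and 2.

\section{Proof of Theorem 3}

We estimate the heat trace on average over the metric, as Jarn\'\i k \cite{J} did with theta functions for diagonal ellipsoids. Fix the complement of $\mathfrak z$ in $\mathfrak g$. By Fubini's theorem it is enough to prove \eqref{T3} for almost all $(h,Q)$.

Let $\mathbf E$ denote integration against $\varphi_1(h)\varphi_2(Q)\,dh\,dQ$, where $\varphi_1,\varphi_2\ge0$ are smooth functions of compact support on the positive definite forms. We write $\lesssim$ for an inequality which holds up to a factor $O(Y^{C\varepsilon})$, with $C$ depending only on $n$. In Sections 7.1 and 7.2 we assume that
\begin{equation}\label{range}
Y^{-1-\varepsilon}\le|\tau|\le Y^{4n}.
\end{equation}
The terms of \eqref{trace} with $|\mu|>Y\LL$ are then negligible.

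\subsection{The mean value of a single term}

Fix $\mu$ with $|\mu|\le Y\LL$. The factor $\Theta_\mu$ depends only on the restriction $h'$ of $h$ to $V_\mu$. The factor $F_\mu$ depends only on the quotient metric $h''$ on $V/V_\mu$.

Choose a basis of $V$ which is adapted to $V_\mu$ and orthonormal for a fixed inner product. In block notation, $h'=h_{11}$ and $h''=h_{22}-h_{21}h_{11}^{-1}h_{12}$. The map $h\mapsto(h',h_{12},h'')$ has Jacobian $1$, and it sends the support of $\varphi_1$ into a compact set which does not depend on $\mu$. So for upper bounds we may average over $h'$ and $h''$ separately, using fixed smooth weights.

Expand $|\Theta_\mu(s)|^2$ as a double sum over $w,w'$, and put $H=|s|Y^{1+2\varepsilon}\ge2$. Since $\re(1/s)=(Y|s|)^{-2}$, the terms with $\max(|w|,|w'|)>H$ are negligible. Since $|\im(1/s)|\asymp1/|s|$, Lemma 4.6 shows that the terms with $|w-w'||w+w'|>H$ have negligible mean. The same lemma counts the remaining terms. So the mean of $|\Theta_\mu|^2$ over $h'$ is
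$$\ll|s|^{-v_\mu}H^{v_\mu}\log H\lesssim Y^{v_\mu}.$$

Next,
$$|F_\mu(s)|\ll\prod_{j=1}^{l_\mu}\frac{\omega_j(\mu)}{\omega_j(\mu)Y^{-2}+\|\tau\omega_j(\mu)\|}.$$
By Lemma 4.5, the mean of this product over $h''$ is bounded by a constant times a product of $l_\mu$ integrals
$$\int_{\omega\asymp\Omega}\frac{d\omega}{\omega Y^{-2}+\|\tau\omega\|},\qquad\Omega\ll|\mu|\le Y\LL.$$
If $|\tau|\Omega$ is below a small constant, the integral is $O(1/|\tau|)$. Otherwise it is $O(\Omega\log(Y^2/\Omega))=O(\Omega\LL)$, by \eqref{range}. In both cases it is $\lesssim Y$. So the mean of $|F_\mu|$ is $\lesssim Y^{l_\mu}$. Since $|F_\mu|\le Y^{2l_\mu}$, the mean of $|F_\mu|^2$ is $\lesssim Y^{3l_\mu}$.

Recalling that $v=2l_\mu+v_\mu$, we conclude that
\begin{equation}\label{single}
\mathbf E|F_\mu\Theta_\mu|\lesssim Y^{v/2},\qquad\mathbf E|F_\mu\Theta_\mu|^2\lesssim Y^{v+l}.
\end{equation}

\subsection{The mean value of $Z(s)$}

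Summing the first bound of \eqref{single} over $\mu$ gives
$$\mathbf E|Z(s)|\lesssim Y^{k+v/2}=Y^{(n+k)/2}.$$

Alternatively, expand $|Z(s)|^2$ and integrate over $Q$ first. By Lemma 4.6 with $c=2\pi s$, the pairs with $|\mu-\mu'||\mu+\mu'|>Y^{1+2\varepsilon}$ are negligible, and the number of other pairs is $\lesssim Y^k$. By Cauchy's inequality and the second bound of \eqref{single},
$$\mathbf E|Z(s)|^2\lesssim Y^{k+v+l}=Y^{n+l}.$$
Also $Z_0(s)\lesssim Y^{n/2}$. Thus, in the range \eqref{range},
\begin{equation}\label{meanZ}
\mathbf E|Z(s)-Z_0(s)|\lesssim Y^{(n+\min(k,l))/2}.
\end{equation}

\subsection{Proof of Theorem 3}

Apply the smoothing of Section 5.1 to the nondecreasing function $N(2\pi x)$, with $K=Y^{2n}$. Laplace inversion on the line \eqref{s} gives
$$\sup_{1\le x\le Y^2}|N(2\pi x)-W(2\pi x)|\ll1+\int_{-\infty}^\infty\frac{|Z(s)-Z_0(s)|}{|s|}\min\Big(1,\frac K{|s|}\Big)d\tau.$$
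By Lemma 3.1, the range $|\tau|\le Y^{-1-\varepsilon}$ contributes $O(Y^{n/2})$. The range $|\tau|\ge Y^{4n}$ contributes $O(1)$, because $|Z(s)|\le Z(Y^{-2})\ll Y^n$. Using \eqref{meanZ} for the rest, we obtain
$$\mathbf E\sup_{1\le x\le Y^2}|N(2\pi x)-W(2\pi x)|\lesssim Y^{(n+\min(k,l))/2}.$$
Now take $Y=2^j$, and apply Markov's inequality and the Borel--Cantelli lemma. As $\varepsilon$, $\varphi_1$ and $\varphi_2$ are arbitrary, \eqref{T3} follows.

Finally, $n\ge k+2l$ gives $\min(k,l)\le n/3$. So the error is $O(t^{n/3+\varepsilon})$, and $n/3<n/2-1$ when $n\ge7$. The scalar curvature is negative, so $a_1<0$. This completes the proof.

\end{document}
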